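# A short proof of the limit theorems for randomly reinforced urns with random barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti, Crimaldi, Pratelli and Rigo proved that the proportion of black balls in a randomly reinforced urn with random barriers converges to a non-atomic limit strictly between the barriers, and satisfies an almost sure conditional central limit theorem. We give a short proof that uses only textbook probability. Convergence follows from one telescoping inequality and one convex combination of logarithms. The proof needs the two reinforcements only to have the same mean, rather than to be equal, so it also gives the extension conjectured by those authors.

## 1. Introduction

### The model and the theorems

Fix constants $b,r,c>0$. Let $L,U,X_n,B_n,R_n$ $(n\ge1)$ be random variables with
$$0\le L<U\le1,\qquad X_n\in\{0,1\},\qquad 0\le B_n,R_n\le c.$$
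Put $\mathcal G_n=\sigma(L,U,X_k,B_k,R_k:k\le n)$ and $E_n=E(\,\cdot\mid\mathcal G_n)$. The numbers of black and red balls start from $J_0=b$, $K_0=r$ and evolve by
$$J_n=J_{n-1}+X_nB_n\mathbf 1_{\{Z_{n-1}<U\}},\qquad K_n=K_{n-1}+(1-X_n)R_n\mathbf 1_{\{Z_{n-1}>L\}},$$
where $S_n=J_n+K_n$ and $Z_n=J_n/S_n$. We assume that $E_{n-1}X_n=Z_{n-1}$ and that $(B_n,R_n)$ is independent of $\sigma(\mathcal G_{n-1},X_n)$. This is the framework of [5].

We say that $Y_n\to\mathcal N(0,\sigma^2)$ *conditionally a.s.* if, for almost every $\omega$, the regular conditional law $P(Y_n\in\cdot\mid\mathcal G_n)(\omega)$ converges weakly to $\mathcal N(0,\sigma^2(\omega))$.

**Theorem 1.** *Suppose $m_n:=EB_n=ER_n$ for all $n$, and $\liminf m_n>0$. Then $Z_n\to Z$ a.s., where $L\le Z\le U$ and $0<Z<1$ a.s.*

**Theorem 2.** *Suppose in addition that $m_n\to m$, $EB_n^2\to q$ and $ER_n^2\to q'$. Then $L<Z<U$ a.s., the law of $Z$ has no atoms, and*
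$$\sqrt n\,(Z_n-Z)\to\mathcal N(0,\sigma^2)\quad\text{conditionally a.s.},\qquad \sigma^2=Z(1-Z)\,\frac{(1-Z)q+Zq'}{m^2}.$$

When $R_n=B_n$ we have $\sigma^2=qZ(1-Z)/m^2$, and these are exactly Theorems 1 and 2 of [5].

### Previous results

Without barriers ($L=0$, $U=1$), conditional central limit theorems were proved by Crimaldi [7], Aletti, May and Secchi [3], Berti, Crimaldi, Pratelli and Rigo [4], and Zhang [11]. Constant barriers were introduced by Aletti, Ghiglietti and Paganoni [1].

For random barriers, [5] proves both theorems when $R_n=B_n$. Its Section 4 gives the length of the proofs as the main reason for this restriction, and conjectures that equal means suffice.

Aletti, Ghiglietti and Vidyashankar [2] treat i.i.d. reinforcements bounded away from zero, with adaptive barriers that converge to constants. For equal means they prove convergence and exclude atoms strictly between the limiting barriers, though not at the barriers. They state a central limit theorem on the event that the limit lies strictly between them.

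### What is new

The main contribution is a simpler proof. The only earlier proof of the full statement for $R_n=B_n$ that I know of is the one in [5].

* For Theorem 1, [5] splits into cases according to whether $L=0$ or $U=1$. It then uses an excursion argument, a linear lower bound for $S_n$ and a crossing argument. Finally it excludes $Z\in\{0,1\}$ with two more auxiliary processes and a computation from [10]. Section 2 replaces all of this by a single calculation.
* For Theorem 2, [5] divides $Z_n$ by a random product to obtain a martingale and truncates that martingale in two ways. It then applies a quoted strong law and a quoted conditional central limit theorem, and changes the measure. We instead compare each increment of $Z_n$ with the increment that would occur if the barriers were ignored at that step. The central limit theorem we need is proved directly in Section 3.

The extension from $R_n=B_n$ to $ER_n=EB_n$ needs no further argument, and to my knowledge it is new in this generality.

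Several ingredients have precedents. Ball counts are compared with compensators on the logarithmic scale for urns without barriers in [11, 12]. The function $\theta\log z+(1-\theta)\log(1-z)$ is the entropy Lyapunov function familiar from replicator dynamics [8]. Lemma 4 is a result of the type proved in [7], and we prove it by the classical method of conditional characteristic functions (see [9]). Deducing non-atomicity from a conditional central limit theorem goes back to [3]. Our Step 3 in Section 4 adapts the idea of [5, Lemma 11].

### Tools

We use martingale convergence, Kronecker's lemma and the basic theory of characteristic functions. We also use Lévy's upward theorem in the following form [6], where $\mathcal G_\infty=\sigma(\bigcup_n\mathcal G_n)$.

**(L)** *If $Y_n$ are uniformly bounded, $\mathcal G_\infty$-measurable and $Y_n\to Y$ a.s., then $E_nY_n\to Y$ a.s.*

Indeed, the usual form gives $E_nY\to Y$ and $\limsup_nE_n|Y_n-Y|\le\sup_{j\ge N}|Y_j-Y|$ for every $N$.

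Relations between random variables hold almost surely, and constants in $O(\cdot)$ may depend on $\omega$.

## 2. Proof of Theorem 1

**Lemma 3.** *Let $(A_n)$ be adapted, with $A_0>0$ constant and $0\le A_k-A_{k-1}\le c$. Put $u_k=(A_k-A_{k-1})/A_{k-1}$. Then $\log A_n-\sum_{k\le n}E_{k-1}u_k$ has a finite limit.*

*Proof.* We have
$$u_k^2=(A_k-A_{k-1})(1+u_k)\Big(\frac1{A_{k-1}}-\frac1{A_k}\Big)\le c\Big(1+\frac c{A_0}\Big)\Big(\frac1{A_{k-1}}-\frac1{A_k}\Big),$$
so $\sum u_k^2$ is bounded by a deterministic constant. The quantity in the lemma equals
$$\log A_0+\sum_{k\le n}\big(\log(1+u_k)-u_k\big)+\sum_{k\le n}(u_k-E_{k-1}u_k).$$
The first sum converges because $|\log(1+u)-u|\le u^2$ for $u\ge0$. The second is a martingale bounded in $L^2$. ∎

Write $\beta_k=\mathbf 1_{\{Z_{k-1}<U\}}$ and $\rho_k=\mathbf 1_{\{Z_{k-1}>L\}}$. For $A=J,K,S$, the term $E_{k-1}u_k$ equals $m_k/S_{k-1}$ multiplied, respectively, by
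$$\beta_k,\qquad \rho_k,\qquad Z_{k-1}\beta_k+(1-Z_{k-1})\rho_k.$$
Put $a_k=m_k(\beta_k-\rho_k)/S_{k-1}$. Since $Z_n=J_n/S_n$ and $1-Z_n=K_n/S_n$, Lemma 3 shows that
$$\log Z_n-\sum_{k\le n}(1-Z_{k-1})a_k\qquad\text{and}\qquad\log(1-Z_n)+\sum_{k\le n}Z_{k-1}a_k\tag{1}$$
have finite limits. Let $\theta=(L+U)/2$, and combine these two sequences with weights $\theta$ and $1-\theta$. We find that
$$\theta\log Z_n+(1-\theta)\log(1-Z_n)-\sum_{k\le n}(\theta-Z_{k-1})a_k$$
has a finite limit. The logarithms are negative, so the sums $\sum_{k\le n}(\theta-Z_{k-1})a_k$ are bounded above.

Now $a_k>0$ only if $Z_{k-1}\le L$, and $a_k<0$ only if $Z_{k-1}\ge U$. Hence
$$(\theta-Z_{k-1})a_k\ge\tfrac12(U-L)|a_k|,$$
and so $\sum|a_k|<\infty$. By (1), both $\log Z_n$ and $\log(1-Z_n)$ have finite limits. That is, $Z_n\to Z\in(0,1)$.

Let $I_k=|\beta_k-\rho_k|$, the indicator of $\{Z_{k-1}\notin(L,U)\}$. Since $\liminf m_k>0$ and $S_{k-1}\le S_0+ck$, the convergence of $\sum|a_k|$ gives
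$$\sum_k I_k/k<\infty.\tag{2}$$
In particular $Z_k\in(L,U)$ infinitely often, so $L\le Z\le U$. ∎

## 3. A central limit theorem for tail sums

**Lemma 4.** *Let $(\delta_k)$ be a bounded adapted real sequence such that $\sum\delta_k$ converges and*
$$E_{k-1}\delta_k=O(k^{-2}),\qquad k^2E_{k-1}\delta_k^2\to\sigma^2<\infty,\qquad E_{k-1}|\delta_k|^3=O(k^{-3}).$$
*Then $T_n:=\sqrt n\sum_{k>n}\delta_k\to\mathcal N(0,\sigma^2)$ conditionally a.s.*

*Proof.* Fix $t\in\mathbb R$. Put $\gamma=e^{-t^2\sigma^2/2}$ and $\gamma_n=E_n\gamma\in(0,1]$, so that $\gamma_n\to\gamma>0$. The bound $|e^{ix}-1-ix+x^2/2|\le|x|^3$ gives
$$\varphi_{n,k}:=E_{k-1}e^{it\sqrt n\,\delta_k}=1-\frac n{k^2}\Big(\frac{t^2\sigma^2}2+o(1)\Big)$$
as $n\to\infty$, uniformly in $k>n$. Since $n/k^2\le1/n$ and $\sum_{k>n}n/k^2\to1$, taking logarithms yields
$$\Phi_n:=\prod_{k>n}\varphi_{n,k}\longrightarrow\gamma.$$

For fixed $n$, define
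$$\tau_n=\inf\Big\{k\ge n:\prod_{j=n+1}^{k+1}|\varphi_{n,j}|<\frac{\gamma_n}2\Big\},\qquad M_{n,k}=\gamma_n\prod_{j=n+1}^{k\wedge\tau_n}\frac{e^{it\sqrt n\,\delta_j}}{\varphi_{n,j}}\quad(k\ge n).$$
Because $\varphi_{n,k+1}$ is $\mathcal G_k$-measurable, $\tau_n$ is a stopping time. Thus $(M_{n,k})_{k\ge n}$ is a martingale bounded by $2$, and its limit $M_n$ satisfies $E_nM_n=\gamma_n$.

Since $|\varphi_{n,j}|\le1$ and $\Phi_n/\gamma_n\to1$, for all large $n$ we have $\tau_n=\infty$ and $M_n=e^{itT_n}\gamma_n/\Phi_n$. So $e^{itT_n}-M_n\to0$, and (L) gives
$$E_ne^{itT_n}=\gamma_n+E_n(e^{itT_n}-M_n)\longrightarrow e^{-t^2\sigma^2/2}.$$

By Fubini's theorem, for almost every $\omega$ the characteristic functions of $\mu_n=P(T_n\in\cdot\mid\mathcal G_n)(\omega)$ converge to $e^{-t^2\sigma^2(\omega)/2}$ for Lebesgue-almost every $t$. This suffices. The standard bound $\mu_n\{|x|>2/h\}\le h^{-1}\int_{-h}^h(1-\hat\mu_n(t))\,dt$ gives tightness. The characteristic function of any limit point agrees with the Gaussian one almost everywhere, hence everywhere by continuity. ∎

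## 4. Proof of Theorem 2

Let $N_k=X_kB_k+(1-X_k)R_k$ be the reinforcement proposed at time $k$, and put
$$\xi_k=N_k(X_k-Z_{k-1}),\qquad \delta_k=\frac{\xi_k}{S_{k-1}+N_k}.$$
If the reinforcement is carried out, then $S_k-S_{k-1}=N_k$ and $Z_k-Z_{k-1}=\delta_k$. If a barrier blocks it, both increments are $0$ and $I_k=1$.

**Step 1: $S_n/n\to m$.** The series $\sum(N_k-m_k)/k$ converges, because its partial sums form an $L^2$-bounded martingale. Also $|S_k-S_{k-1}-N_k|\le cI_k$. By (2), the series $\sum(S_k-S_{k-1}-m_k)/k$ converges, and Kronecker's lemma gives $S_n/n\to m$.

**Step 2: Lemma 4 applies to $(\delta_k)$.** Since $\xi_k=X_kB_k(1-Z_{k-1})-(1-X_k)R_kZ_{k-1}$, we have $E_{k-1}\xi_k=0$ and
$$E_{k-1}\xi_k^2=Z_{k-1}(1-Z_{k-1})\big[(1-Z_{k-1})EB_k^2+Z_{k-1}ER_k^2\big]\longrightarrow m^2\sigma^2.$$
Moreover,
$$|\delta_k|\le\frac{|\xi_k|}{S_{k-1}}\le\frac c{S_{k-1}},\qquad\Big|\delta_k-\frac{\xi_k}{S_{k-1}}\Big|\le\frac{c^2}{S_{k-1}^2}.$$
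As $S_{k-1}$ is $\mathcal G_{k-1}$-measurable and $S_{k-1}\sim mk$, the three moment conditions follow. The series $\sum\delta_k$ converges because $Z_n$ converges and $|Z_k-Z_{k-1}-\delta_k|\le cI_k/S_{k-1}$, which is summable by (2). Therefore
$$T_n=\sqrt n\sum_{k>n}\delta_k\to\mathcal N(0,\sigma^2)\quad\text{conditionally a.s.}\tag{3}$$
Here $\sigma^2>0$, because $0<Z<1$ and $q,q'\ge m^2>0$.

**Step 3: $L<Z<U$, and $Z$ has no atoms.** If $Z_{k-1}<U$, only a red reinforcement can be blocked, and a red draw has $\delta_k\le0$. So in this case $Z_k-Z_{k-1}\ge\delta_k$. Symmetrically, $Z_k-Z_{k-1}\le\delta_k$ if $Z_{k-1}>L$. Summing over $k>n$, we get for all large $n$
$$T_n\le\sqrt n\,(Z-Z_n)\ \text{ on }\{Z<U\},\qquad T_n\ge\sqrt n\,(Z-Z_n)\ \text{ on }\{Z>L\}.\tag{4}$$

Let $V$ be any $\mathcal G_0$-measurable real random variable, and let $H=\{Z=V<U\}$. By (4), the indicator of $H\cap\{T_n\le\sqrt n(V-Z_n)\}$ tends to $\mathbf 1_H$. So (L) gives
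$$P\big(T_n\le\sqrt n\,(V-Z_n)\mid\mathcal G_n\big)\to1\quad\text{on }H.$$
On the $\mathcal G_n$-measurable event $\{Z_n\ge V\}$, this conditional probability is at most $P(T_n\le0\mid\mathcal G_n)$, which tends to $1/2$ by (3). This proves the first of the following statements, and the second is symmetric:
$$Z_n<V\text{ eventually on }\{Z=V<U\},\qquad Z_n>V\text{ eventually on }\{Z=V>L\}.\tag{5}$$

Take $V=L$ and then $V=U$ in (5). On $\{Z=L\}\cup\{Z=U\}$ we get $I_k=1$ for all large $k$, contradicting (2). Hence $L<Z<U$ a.s.

Now take $V$ to be a constant $z$. Both conclusions of (5) hold on $\{Z=z\}$, and they are incompatible. Hence $P(Z=z)=0$.

**Step 4: the central limit theorem.** Put $D_n=\sqrt n(Z_n-Z)$. Since $L<Z<U$, (4) gives $D_n=-T_n$ for all large $n$. By (L), $P(D_n\ne-T_n\mid\mathcal G_n)\to0$. This probability bounds the total variation distance between the conditional laws of $D_n$ and $-T_n$. By (3) and the symmetry of the Gaussian law, $D_n\to\mathcal N(0,\sigma^2)$ conditionally a.s. ∎

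## 5. Two remarks

**Stable convergence.** As noted in [5], Theorem 2 implies stable convergence. Let $f$ be bounded and continuous, let $F$ be any event, and put $h=P(F\mid\mathcal G_\infty)$. Since $E_nh\to h$ in $L^1$,
$$E[f(D_n)\mathbf 1_F]=E[f(D_n)h]=E[E_nf(D_n)\,E_nh]+o(1)\longrightarrow E\Big[\mathbf 1_F\int f\,d\mathcal N(0,\sigma^2)\Big].$$

**Dependent reinforcements.** Independence was used only to evaluate $E_{k-1}(X_kB_k^p)$ and $E_{k-1}((1-X_k)R_k^p)$ for $p=1,2$. The proof is therefore unchanged if $(B_k,R_k)$ is only conditionally independent of $X_k$ given $\mathcal G_{k-1}$, as suggested in [5, Section 4]. The hypotheses are then imposed almost surely on $E_{k-1}B_k^p$ and $E_{k-1}R_k^p$, and $m,q,q'$ may be random.

## References

1. G. Aletti, A. Ghiglietti, A. M. Paganoni, Randomly reinforced urn designs with prespecified allocations, *J. Appl. Probab.* 50 (2013), 486–498.
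2. G. Aletti, A. Ghiglietti, A. N. Vidyashankar, Dynamics of an adaptive randomly reinforced urn, arXiv:1508.02629.
3. G. Aletti, C. May, P. Secchi, A central limit theorem, and related results, for a two-color randomly reinforced urn, *Adv. Appl. Probab.* 41 (2009), 829–844.
4. P. Berti, I. Crimaldi, L. Pratelli, P. Rigo, A central limit theorem and its applications to multicolor randomly reinforced urns, *J. Appl. Probab.* 48 (2011), 527–546.
5. P. Berti, I. Crimaldi, L. Pratelli, P. Rigo, Asymptotics for randomly reinforced urns with random barriers, *J. Appl. Probab.* 53 (2016), 1206–1220. Numbering and comparisons refer to arXiv:1508.06550.
6. D. Blackwell, L. E. Dubins, Merging of opinions with increasing information, *Ann. Math. Statist.* 33 (1962), 882–886.
7. I. Crimaldi, An almost sure conditional convergence result and an application to a generalized Pólya urn, *Int. Math. Forum* 4 (2009), 1139–1156.
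8. J. Hofbauer, K. Sigmund, *Evolutionary Games and Population Dynamics*, Cambridge University Press, 1998.
9. A. Jakubowski, Principle of conditioning in limit theorems for sums of random variables, *Ann. Probab.* 14 (1986), 902–915.
10. C. May, N. Flournoy, Asymptotics in response-adaptive designs generated by a two-color, randomly reinforced urn, *Ann. Statist.* 37 (2009), 1058–1078.
11. L.-X. Zhang, A Gaussian process approximation for two-color randomly reinforced urns, *Electron. J. Probab.* 19 (2014), no. 86, 1–19.
12. L.-X. Zhang, F. Hu, S. H. Cheung, W. S. Chan, Asymptotic properties of multicolor randomly reinforced Pólya urns, *Adv. Appl. Probab.* 46 (2014), 585–602.
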